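\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ASV}{\ensuremath{\mathsf{ASV}_{\mathrm{bt}}}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\odds}{\operatorname{odds}}
\newcommand{\samp}{\stackrel{\$}{\leftarrow}}

\title{Odds Ratios for Differential Privacy\\[1ex]
\large A Short Proof for Adaptive Between Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sparse Vector technique tests a long stream of queries against sensitive
data while paying only for the tests that succeed. Barthe, Fong, Gaboardi,
Gr\'egoire, Hsu and Strub studied an adaptive Between Thresholds variant that
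samples its threshold noise once, and whose query noise grows only with the
square root of the number of successes. Their privacy argument combines two
program logics, a subset coupling, a transformation of the program, and the
advanced composition theorem.

We prove their theorem from first principles, with the same noise and a weaker
assumption on the thresholds. The proof follows a single quantity, the odds
that the current test succeeds. A geometric series compares these odds on
adjacent databases, and one inequality about a pair of coins turns this
comparison into privacy for the whole interaction. The same inequality gives a
short proof, with a better constant, of a coin game bound of Cohen, Lyu,
Nelson, Sarl\'os and Stemmer.
\end{abstract}

\section{Introduction}

\emph{Differential privacy}~\cite{DMNS06} limits how much one person's data
can affect the output of an algorithm. Most privacy proofs split the algorithm
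into steps and pay for each of them. The \emph{Sparse Vector}
technique~\cite{DNRRV09} is a well-known exception: it tests any number of
queries, and pays only for the \emph{hits}, the tests that succeed. Its proofs
are delicate, and several published variants have turned out not to be
private~\cite{LSL17}. Short proofs that can be checked by hand are therefore
valuable.

Barthe et al.~\cite{BFGGHS16} consider a demanding member of this family,
called \ASV, which is based on the Between Thresholds algorithm of Bun, Steinke
and Ullman~\cite{BSU17}. A proof of its privacy must deal with three issues.
\begin{itemize}
\item \emph{Two thresholds.} A hit is a noisy answer inside an interval, so we
  must compare the probabilities of intervals of different lengths.
\item \emph{Square-root cost.} The cost of $M$ hits must scale as $\sqrt M$,
  although all the tests share one sample of threshold noise.
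\item \emph{Many adaptive misses.} The cost must not depend on the number of
  failed tests, however an adversary chooses the queries.
\end{itemize}

We handle all three by looking at the \emph{odds} $p/(1-p)$ of a hit. After
stating the theorem (\S\ref{sec:example}) and fixing notation
(\S\ref{sec:background}), we prove two lemmas.
\begin{itemize}
\item A moment bound for adaptive coin games whose odds are close and ordered
  (\S\ref{sec:games}). It strengthens a bound of Cohen et
  al.~\cite{CLNSS23}, and its short proof is our main contribution.
\item A bound on how the odds of a Laplace interval change when two points are
  added (\S\ref{sec:intervals}).
\end{itemize}
The theorem then follows from Markov's inequality (\S\ref{sec:proof}). We use
no composition theorem, coupling or program transformation, and no result from
the literature. We end with a comparison to earlier work
(\S\ref{sec:related}) and some remarks (\S\ref{sec:conclusion}).

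\section{Motivating example}\label{sec:example}

We begin with the property to be proved. Fix an adjacency relation on
databases.

\begin{definition}[\cite{DMNS06}]
A randomized algorithm $F$ is \emph{$(\epsilon,\delta)$-differentially private}
if, for all adjacent $d,d'$ and all sets $E$ of outputs,
\[
  \Pr[F(d)\in E]\le e^{\epsilon}\Pr[F(d')\in E]+\delta .
\]
\end{definition}

Figure~\ref{fig:asv} shows the algorithm of~\cite{BFGGHS16}. Here $N\ge0$ and
$M\ge1$ are integers, and $\Lap_\theta(v)$ is the discrete Laplace distribution
centered at $v$ (see \S\ref{sec:background}). As in~\cite{BFGGHS16}, queries
take integer values. A query $q$ is \emph{$1$-sensitive} if
$|q(d)-q(d')|\le1$ for all adjacent $d,d'$. The adversary $\mathcal A$ may keep
state and use random coins, but it sees the execution only through its
argument $l$.

\begin{figure}[ht]
\[
\begin{array}{l}
\ASV(a,b,M,N,d):=\\
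\quad i\leftarrow0;\ l\leftarrow[\,];\\
\quad u\samp\Lap_{\epsilon/2}(0);\\
\quad A\leftarrow a-u;\ B\leftarrow b+u;\\
\quad\mathsf{while}\ i<N\wedge|l|<M\ \mathsf{do}\\
\qquad q\leftarrow\mathcal A(l);\\
\qquad S\samp\Lap_{\epsilon'/3}(q(d));\\
\qquad\mathsf{if}\ A\le S\le B\ \mathsf{then}\ l\leftarrow i::l;\\
\qquad i\leftarrow i+1;\\
\quad\mathsf{return}\ l
\end{array}
\]
\caption{The algorithm \ASV{} of~\cite{BFGGHS16}}\label{fig:asv}
\end{figure}

\begin{theorem}\label{thm:main}
For $\epsilon,\delta\in(0,1)$, let
\[
  \epsilon'\triangleq\frac{\epsilon}{4\sqrt{2M\ln(2/\delta)}} ,
  \qquad\text{and assume}\qquad
  b-a\ge\frac{6}{\epsilon'}+\frac{4}{\epsilon}\ln(2/\delta).
\]
Then \ASV{} is $(\epsilon,\delta)$-differentially private against every
adversary that asks $1$-sensitive queries.
\end{theorem}

Theorem~1 of~\cite{BFGGHS16} is the same statement with
$(6/\epsilon')\ln(4/\epsilon')$ in place of $6/\epsilon'$. Since
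$2M\ln(2/\delta)>2\ln2>1$, we always have
\begin{equation}\label{eq:small}
  \epsilon'<1/4 .
\end{equation}
In particular $\ln(4/\epsilon')>1$, so Theorem~\ref{thm:main} implies theirs.

\section{Background}\label{sec:background}

\subsection{Mathematical preliminaries}

For $p\in(0,1)$, write $\odds(p)\triangleq p/(1-p)$. Besides $1+z\le e^z$, we
need the following calculus inequalities, valid for $z\ge0$ and $r\ge1$:
\begin{equation}\label{eq:calc}
  z-\frac{z^2}{2}\le1-e^{-z}\le z,\qquad
  \ln(1+z)\ge z-\frac{z^2}{2},\qquad
  1+rz\le(1+z)^r .
\end{equation}

\subsection{The Laplace distribution}

For $\theta>0$, let $\mu_\theta$ be the distribution on $\Z$ with
$\mu_\theta(k)$ proportional to $e^{-\theta|k|}$. A sample from
$\Lap_\theta(v)$ is $v$ plus a sample from $\mu_\theta$. For integers $j,k$ and
real $t\ge0$,
\begin{align}
  \mu_\theta(k+j)&\ge e^{-\theta|j|}\mu_\theta(k), \label{eq:shift}\\
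  \mu_\theta(\{k: k<-t\})&\le e^{-\theta t}. \label{eq:tail}
\end{align}
The first bound is the triangle inequality. For the second, let $m$ be the
least integer greater than $t$. The left side equals
$e^{-\theta m}\mu_\theta(\{k:k\le0\})$.

\section{Adaptive coin games}\label{sec:games}

Once the threshold noise is fixed, \ASV{} just flips one biased coin per query.
We first study such processes in the abstract.

\begin{definition}
A \emph{coin game} builds a bit string, starting from the empty string and
stopping as soon as there are $N$ bits or $M$ ones. If the current string is
$h$ and the game has not stopped, it appends $1$ with probability
$p_h\in(0,1)$ and $0$ otherwise. We identify the game with the distribution of
its final string, the \emph{transcript}.
\end{definition}

We compare two games in which the first always favors $1$ at least as much as
the second. A zero then makes the likelihood ratio smaller. The next lemma
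shows that in expectation this decrease cancels, to first order, the increase
caused by a one. Only a second-order charge remains, and only the ones pay it.

\begin{lemma}[Ordered odds]\label{lem:game}
Let $P,P'$ be coin games with biases $p_h,p'_h$ such that, for all $h$,
\[
  1\le\frac{\odds(p_h)}{\odds(p'_h)}\le e^{\eta}.
\]
Let $\lambda>0$ and $\kappa\triangleq\lambda(\lambda+1)\eta^2/2$. Then
\[
  \sum_{t}P(t)\left(\frac{P(t)}{P'(t)}\right)^{\lambda}\le e^{M\kappa},
\]
where $t$ ranges over transcripts.
\end{lemma}

\begin{proof}
Consider one flip, with biases $p=p_h$ and $p'=p'_h$. Write the ratio of their
odds as $e^y$, where $0\le y\le\eta$, and put $s\triangleq1-e^{-y}$. From
$1/(1-p')=1+\odds(p')=1+e^{-y}p/(1-p)$ we get
\[
  \frac{1-p}{1-p'}=1-ps
  \qquad\text{and hence}\qquad
  \frac{p}{p'}=e^{y}(1-ps).
\]
By \eqref{eq:calc},
\[
  \ln(1+\lambda s)\ge\lambda s-\frac{\lambda^2s^2}{2}
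  \ge\lambda\Bigl(y-\frac{y^2}{2}\Bigr)-\frac{\lambda^2y^2}{2}
  \ge\lambda y-\kappa .
\]
Give the two outcomes of the flip the weights
\[
  w_h(0)\triangleq(1-p)\Bigl(\frac{1-p}{1-p'}\Bigr)^{\lambda},
  \qquad
  w_h(1)\triangleq e^{-\kappa}\,p\,\Bigl(\frac{p}{p'}\Bigr)^{\lambda}.
\]
Their sum is at most one:
\begin{align*}
  w_h(0)+w_h(1)
  &=(1-ps)^{\lambda}\bigl(1-p+p\,e^{\lambda y-\kappa}\bigr)\\
  &\le(1-ps)^{\lambda}(1+\lambda ps)
  \le e^{-\lambda ps}e^{\lambda ps}=1 .
\end{align*}
So the weights describe a process that either appends a bit or aborts at each
step. The product of the weights along a transcript $t$ is the probability
that this process outputs $t$, and therefore these products sum to at most
one. If $t$ contains $m$ ones, its product is
$e^{-m\kappa}P(t)\,(P(t)/P'(t))^{\lambda}$. Since $m\le M$, the lemma follows.
\end{proof}

\section{Odds of Laplace intervals}\label{sec:intervals}

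In our application the two biases are the Laplace masses of nested intervals.
To compare their odds, we move one endpoint at a time. The point that changes
sides has a long run of neighbors in the interval and another in the
complement, so it is light compared with both.

\begin{lemma}[Nested intervals]\label{lem:interval}
Let $J'\subseteq J$ be finite intervals of integers with $|J'|=n$ and
$|J|=n+2$. If $n\theta\ge\ln5$, then
\[
  1\le\frac{\odds(\mu_\theta(J))}{\odds(\mu_\theta(J'))}\le e^{5\theta}.
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_\theta$. Suppose that a set $T\subseteq\Z$ omits $k$ but
contains the $n$ integers immediately to one side of $k$. By \eqref{eq:shift},
\[
  \frac{\mu(T)}{\mu(k)}\ge\sum_{j=1}^{n}e^{-j\theta}
  =\frac{1-e^{-n\theta}}{e^{\theta}-1}\ge\frac{4}{5(e^{\theta}-1)} .
\]
With the last inequality of \eqref{eq:calc}, this gives
\begin{equation}\label{eq:point}
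  1\le\frac{\mu(T\cup\{k\})}{\mu(T)}\le1+\tfrac54(e^{\theta}-1)
  \le e^{5\theta/4}.
\end{equation}
Now extend a finite interval $I$ of at least $n$ points by an adjacent point
$k$, and let $C\triangleq\Z\setminus(I\cup\{k\})$. The odds of the interval are
multiplied by
\[
  \frac{\mu(I\cup\{k\})}{\mu(I)}\cdot\frac{\mu(C\cup\{k\})}{\mu(C)} .
\]
Both $T=I$ and $T=C$ satisfy \eqref{eq:point}, so this factor lies in
$[1,e^{5\theta/2}]$. Two such extensions lead from $J'$ to $J$.
\end{proof}

\section{Proving privacy for \texorpdfstring{\ASV}{ASVbt}}\label{sec:proof}

We can now put the two lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix adjacent databases $d,d'$, and set $\theta\triangleq\epsilon'/3$ and
$\Lambda\triangleq\ln(2/\delta)$. Record a run as a bit string, with $1$ for a
hit and $0$ for a miss. The output $l$ lists the positions of the ones, so it
suffices to prove the privacy inequality for each set $E$ of transcripts. This
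inequality is preserved by averaging, so we may fix the adversary's coins.
Each query is then a function of the bits so far, the same function for both
databases.

Let $P_u$ and $P'_u$ be the distributions of the transcript on $d$ and $d'$,
respectively, when the threshold noise equals $u$. We will compare $P_u$ with
$P'_{u-1}$.

\paragraph{Threshold shift.}
Call $u$ \emph{good} if $u\ge-2\Lambda/\epsilon$, and fix a good $u$. Suppose
that the bits so far determine the query $q$, and let $v=q(d)$ and $v'=q(d')$.
The probabilities of a hit under $P_u$ and $P'_{u-1}$ are $\mu_\theta(J)$ and
$\mu_\theta(J')$, where
\[
  J=\Z\cap[a-u-v,\;b+u-v],\qquad
  J'=\Z\cap[a-u+1-v',\;b+u-1-v'].
\]
The real interval defining $J'$ has length $b-a+2u-2\ge2/\theta-2$. Hence
$n\triangleq|J'|\ge2/\theta-3$, and by \eqref{eq:small},
\[
  n\theta\ge2-\epsilon'>7/4>\ln5 .
\]
Moreover $v-v'\in\{-1,0,1\}$, and $J'$ is obtained from $J$ by deleting
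$1+(v-v')$ points on the left and $1-(v-v')$ points on the right. By
Lemma~\ref{lem:interval}, $P_u$ and $P'_{u-1}$ are coin games that satisfy the
hypothesis of Lemma~\ref{lem:game} with $\eta=5\theta$.

\paragraph{The loop.}
Apply Lemma~\ref{lem:game} with $\lambda\triangleq4\Lambda/\epsilon$. Since
$M\eta^2=25\epsilon^2/(288\Lambda)$,
\[
  M\kappa=\frac{25}{144}\,(4\Lambda+\epsilon)\le\Lambda ,
\]
where the inequality holds because $25\epsilon<25<44\ln2<44\Lambda$. By
Markov's inequality,
\[
  \Pr_{t\sim P_u}\bigl[P_u(t)>e^{\epsilon/2}P'_{u-1}(t)\bigr]
  \le e^{M\kappa-\lambda\epsilon/2}\le e^{-\Lambda}=\delta/2 .
\]
Splitting $E$ according to whether this event occurs, we obtain
\begin{equation}\label{eq:loop}
  P_u(E)\le e^{\epsilon/2}P'_{u-1}(E)+\delta/2
  \qquad\text{for every good }u .
\end{equation}

\paragraph{Averaging over the threshold noise.}
The noise $u$ has distribution $\nu\triangleq\mu_{\epsilon/2}$. By
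\eqref{eq:tail} it fails to be good with probability at most
$e^{-\Lambda}=\delta/2$, and by \eqref{eq:shift} we have
$\nu(u)\le e^{\epsilon/2}\nu(u-1)$. So \eqref{eq:loop} yields
\begin{align*}
  \sum_{u\in\Z}\nu(u)P_u(E)
  &\le\frac{\delta}{2}+\sum_{u\text{ good}}\nu(u)
     \Bigl(e^{\epsilon/2}P'_{u-1}(E)+\frac{\delta}{2}\Bigr)\\
  &\le\delta+e^{\epsilon}\sum_{u\in\Z}\nu(u-1)P'_{u-1}(E).
\end{align*}
The first and last sums are the probabilities of $E$ on $d$ and on $d'$.
\end{proof}

\section{Related work}\label{sec:related}

Between Thresholds is due to Bun, Steinke and Ullman~\cite{BSU17}, who analyze
a run that stops at the first hit. Moving the two thresholds in opposite
directions to obtain nested intervals, and discarding the noise values that
make the intervals too short, are ideas from their work and from Barthe et
al.~\cite{BFGGHS16}. Lemma~\ref{lem:interval} takes the place of their interval
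estimates. The estimate in~\cite{BFGGHS16} distinguishes cases by the position
of the interval relative to the mode, while ours uses only \eqref{eq:shift}.

To handle $M$ hits, Barthe et al.\ rewrite the loop as a pair of nested loops,
construct an approximate lifting for each block ending in a hit, and appeal to
advanced composition~\cite{DRV10}. Their composition step for
$\epsilon$-distance~\cite[\S5]{BFGGHS16} assumes closeness in only one
direction, which in general is not enough.\footnote{%
On $\{0,1\}$, let $f$ be the identity, and let $g$ fix $1$ and keep $0$ at $0$
with probability $e^{-\epsilon}$. For each input, every event is at most
$e^{\epsilon}$ times as likely under $f$ as under $g$. Starting from $0$,
however, $n$ steps of $f$ stay at $0$ surely, and $n$ steps of $g$ do so with
probability $e^{-n\epsilon}$. For $0<\epsilon<\ln2$ and large $n$, this
violates the advanced composition bound.}
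Later accounts work with symmetric liftings~\cite{Hsu17,BEHSS19}. Our proof
does not use this step. The odds condition of Lemma~\ref{lem:game} controls the
misses as well as the hits, and this is what makes the square-root bound valid.

The closest argument to ours is by Cohen, Lyu, Nelson, Sarl\'os and
Stemmer~\cite{CLNSS23}. For a different testing algorithm, they shift a hidden
parameter, reduce to a one-sided coin game, and bound a R\'enyi divergence. We
follow this outline. In our notation, their game has
$p'\le p\le e^{\epsilon_0}p'$ and $1-p'\le e^{\epsilon_0}(1-p)$, and they prove
$D_\alpha(P\|P')\le3M\alpha\epsilon_0^2$ by a calculation that they describe as
delicate and defer to an appendix. These conditions bound the odds ratio by
$e^{2\epsilon_0}$. So Lemma~\ref{lem:game} with $\lambda=\alpha-1$ gives, for
all $\alpha>1$,
\[
  D_\alpha(P\|P')\triangleq
  \frac{1}{\alpha-1}\ln\sum_tP(t)^{\alpha}P'(t)^{1-\alpha}
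  \le2M\alpha\epsilon_0^2 .
\]
The simplification comes from the odds: both likelihood ratios of a flip share
the factor $1-ps$, and the bias $p$ then cancels in a single line.

Several other ingredients are standard. Bounding a moment of the likelihood
ratio and applying Markov's inequality is the method of concentrated and
R\'enyi differential privacy~\cite{BS16,Mironov17}, which Zhu and
Wang~\cite{ZW20} apply to Sparse Vector. Our weights form an exponential
supermartingale, as in work on fully adaptive composition~\cite{WRRW23}. For a
pair of coins, the logarithm of the odds ratio is the range of the privacy
loss, the parameter studied by Durfee and Rogers~\cite{DR19}.

Finally, the target-charging technique of Cohen and Lyu~\cite{CL23}, recently
extended by Liu et al.~\cite{LCC26}, analyzes Between Thresholds without any
threshold noise. Cohen and Lyu already remove the logarithmic factor from the
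gap between the thresholds in that setting. Their analysis bounds the number of
data-dependent steps and then invokes a composition theorem. It charges for
$\Omega(\ln(1/\delta))$ hits even when $M$ is smaller, whereas the proof above
treats all $M\ge1$ in the same way.

\section{Concluding remarks}\label{sec:conclusion}

We have derived the privacy of \ASV{} from two elementary lemmas about odds,
and weakened the condition on the thresholds along the way. Our proof concerns
the algorithm itself. It is not a derivation in the program logic
of~\cite{BFGGHS16}, and it has not been machine-checked.

Since the hypothesis of Lemma~\ref{lem:game} involves only one iteration at a
time, it is a natural candidate for a loop rule. It would be interesting to
add such a rule to a relational logic, and to verify \ASV{} directly from the
code in Figure~\ref{fig:asv}.

\end{document}
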